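\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\iQ}{\mathcal{Q}}
\newcommand{\iR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\hl}{\hat\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\nopt}{\mathbf{n}_{\mathbf{opt}}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{model}{Model}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal synchronization detection]{The optimal number of trials for the detection of synchronization in a mean field network of Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

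\begin{document}

\begin{abstract}
Two neurons are recorded during $n$ independent trials inside a stationary network of $M$ Hawkes processes with mean field interactions. Tchouanti, L\"ocherbach, Reynaud-Bouret and Tanr\'e proved that a permutation test detects their dependence, with errors $\alpha$ and $\beta$, once $n$ is of order $M^2/(\alpha\beta)$. We determine the number of trials needed by the best test of independence. For exponential kernels and $M$ above an explicit threshold, we find it up to universal constants, jointly in $\alpha$, $\beta$ and all the parameters of the model. For fixed $\alpha$ and $\beta$ we find its order for all values of the parameters, nearly critical networks included. For any bounded kernel we compute its exact equivalent as $M\to\infty$, which is attained by a permutation test based on weighted coincidences.
\end{abstract}

\maketitle

\noindent\textbf{MSC2020 subject classification: }62G10, 62M07, 60G55

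\section{Introduction}

An electrode gives access to a few neurons only, while the network that drives them stays hidden. When two recorded neurons tend to spike together, they are said to be synchronized. An experimenter who finds no synchronization would like to know what this means. The neurons may be independent, the test may be inefficient, or the data may be too scarce for any test.

Formally, the two spike trains are point processes $X^1$ and $X^2$ on $[0,T]$, and one tests their independence from $n$ i.i.d.\ trials. Albert et al.~\cite{ABFR} count the coincidences, that is the pairs of spikes at distance at most $\delta$, and calibrate this count by permuting the trials. The level of their test is guaranteed whatever the marginal distributions are.

Tchouanti et al.~\cite{TLRT} studied the power of this test when the two neurons belong to a homogeneous network of $M$ exponential Hawkes processes. Such neurons become independent as $M\to\infty$ \cite{DFH}. According to \cite[Theorem 2.4]{TLRT}, the test of level $\alpha$ has Type II error at most $\beta$ once $n$ is of order $M^2/(\alpha\beta)$, with an explicit dependence on the other parameters. This is a sufficient condition for one test. The necessity of $M^2$ trials is supported there by simulations of that test, but is not proved.

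In the present work we study the smallest number of trials $n^*(\alpha,\beta)$ for which \emph{some} test of independence has errors $\alpha$ and $\beta$. We obtain three results.
\begin{itemize}
\item For $M$ above an explicit threshold, Theorem~\ref{th:main} gives $n^*(\alpha,\beta)$ up to universal constants. In particular $M^2\log(1/(\alpha\beta))$ is the right order for large networks. The theorem also improves the dependence on the firing rate and on the interaction found in \cite{TLRT}.
\item For fixed $\alpha$ and $\beta$, Theorem~\ref{th:all} gives the order of $n^*$ with no condition on the parameters. A new regime appears close to criticality.
\item For any bounded interaction kernel, Theorem~\ref{th:sharp} gives the limit of $n^*(\alpha,\beta)/M^2$, a permutation test that attains it, and the exact efficiency of the usual coincidence count.
\end{itemize}

The power of general permutation tests has been studied by Albert~\cite{Albert} and Kim et al.~\cite{KBW}, who obtain a logarithmic dependence on $\alpha$ in several settings. Our upper bounds start from the two moments method of \cite{KBW} and from the cumulant bounds of \cite{TLRT}, which rest on \cite{JHR}. For simple hypotheses, the different roles of $\alpha$ and $\beta$ are described by Pensia et al.~\cite{PJL}. For Hawkes networks observed in full, see \cite{LBBHD} for lower bounds on the recovery of the graph and \cite{DLV} for local asymptotic normality.

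The main difficulty lies in the lower bounds. The intensity of a neuron fluctuates at the scale $M^{-1/2}$, so a change of measure on the whole network only bounds the relative entropy of one trial by $O(1/M)$. We need $O(1/M^2)$, and in both directions. For interacting diffusions, this sharp rate of propagation of chaos is due to Lacker~\cite{Lacker}; see also \cite{LL,Zhang}, and \cite{HJK} for related estimates on thinned random variables. Instead of the hierarchy of equations used in \cite{Lacker}, we work with the filter of the hidden intensity. No weak interaction assumption is needed.

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:steps} we give three intermediate results and deduce the non asymptotic theorems from them. The remaining proofs are in the appendix.

\section{Main results}\label{sec:main}

\subsection{Presentation of the problem}
We observe i.i.d.\ pairs $X_i=(X_i^1,X_i^2)$, $1\le i\le n$, of finite point processes on $[0,T]$. Their law is $\iP$, with marginals $\iP^1$ and $\iP^2$. We write $\E$ for the expectation under $\iP$ and $\E_\perp$ for the expectation under $\iP^1\otimes\iP^2$. A test, possibly randomized, has \emph{level} $\alpha$ if it rejects with probability at most $\alpha$ whenever the law of the pair is a product measure. We set
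\[
n^*(\alpha,\beta)=\min\{n:\text{ some test of level $\alpha$ on $n$ trials has Type II error at most $\beta$ under }\iP\}.
\]
The test in this definition may depend on $\iP$. Unless otherwise stated, $c$ and $C$ are positive universal constants that may change from line to line.

\subsection{The permutation test and the voting test}
Let $\varphi$ be square integrable under $\iP$ and $\iP^1\otimes\iP^2$. For a permutation $\pi$ of the trials, put $\mathbf S^\pi=\sum_i\varphi(X^1_i,X^2_{\pi(i)})$. The \emph{permutation test} rejects when $\mathbf S^{\mathrm{id}}$ is strictly larger than the $(1-\alpha)$-quantile of the $n!$ values $\mathbf S^\pi$. It has level $\alpha$ \cite{ABFR}. We mostly use
\[
\varphi_w(x,y)=\sum_{u\in x,\,v\in y}w(u-v).
\]
The choice $w=\ind_{[-\delta,\delta]}$ gives the coincidence count with delay $\delta$.

Adding to $\varphi$ a function of $x$ alone or of $y$ alone does not change the test. We therefore introduce
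\begin{gather*}
\bphi(x,y)=\varphi(x,y)-\E[\varphi(x,X^2)]-\E[\varphi(X^1,y)]+\E_\perp[\varphi],\\
\Delta=\E[\bphi]=\E[\varphi]-\E_\perp[\varphi],\qquad v_0=\E_\perp[\bphi^2],\qquad v_1=\E[(\bphi-\Delta)^2].
\end{gather*}
The next lemma refines \cite[Lemma 2.1]{TLRT}, where $\varphi$ is centered in one variable only.

\begin{lemma}\label{lem:perm}
If $\Delta>0$ and $n\ge2$, the Type II error of the permutation test of level $\alpha$ is at most
\[
\frac{48}{n\Delta^2}\Big(v_1+\frac{v_0}{\alpha}+\frac{v_1+\Delta^2}{n\alpha}\Big).
\]
\end{lemma}

To reach small errors we use the classical amplification by majority (see for instance \cite{JVV}). Given $q\ge2$, let
\[
B=\Big\lceil \log\frac1\beta+\frac{2\log(1/\alpha)}{\log q}\Big\rceil .
\]
Form $B$ disjoint groups of $\lfloor n/B\rfloor$ trials, and run on each group the permutation test of level $\alpha^{2/B}/4$. The \emph{voting test} rejects when at least $B/2$ groups reject.

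\begin{lemma}\label{lem:vote}
The voting test has level $\alpha$. If $\Delta>0$, its Type II error is at most $\beta$ as soon as
\[
n\ge CB\Big(q+\frac{v_1+qv_0}{\Delta^2}\Big).
\]
\end{lemma}

\subsection{Hawkes model with exponential kernel}

\begin{model}\label{mod}
Let $M\ge2$, $\nu>0$, and let $h\geq 0$ be a bounded function on $\R_+$ with $\ell=\int h\in(0,1)$. The processes $N^1,\dots,N^M$ are stationary, and each of them has intensity
\[
\nu+\frac1M\sum_{j=1}^M\int_{(-\infty,t)}h(t-s)\dd N^j_s .
\]
The pair $(X^1,X^2)$ is the restriction of $(N^1,N^2)$ to $[0,T]$.
\end{model}

The sum $N=\sum_jN^j$ is a Poisson cluster process \cite{HO}. Ancestors arrive at rate $\nu M$, and a point at time $s$ has children at rate $h(\cdot-s)$. Each point of $N$ is then given to a uniformly chosen neuron, independently of the rest. Every neuron has mean rate $m=\nu/(1-\ell)$.

In this subsection $h(t)=ae^{-bt}$ with $0<a<b$, so that $\ell=a/b$. We put
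\begin{equation}\label{eq:param}
\kappa=b-a,\qquad \tau=\min\Big(T,\frac1\kappa\Big),\qquad \gamma=\frac{a}{M(1-\ell)},\qquad r=\frac m\gamma=\frac{\nu M}{a},\qquad J=\gamma^2T\tau .
\end{equation}
Given a spike of one neuron, the mean rate of the other is raised by about $\gamma$ during a time $1/\kappa$.

\begin{theorem}\label{th:main}
Let $\alpha,\beta\in(0,1/4]$, let $h(t)=ae^{-bt}$ and set
\[
\nopt=\frac{M(M+a/\nu)(1-\ell)^2}{a^2\,T\tau}\left(\log\frac1\beta+\frac{\log(1/\alpha)}{\log\big(2+\frac{a}{\nu M}\big)}\right).
\]
\begin{enumerate}
\item For all values of the parameters, $n^*(\alpha,\beta)\ge c\,\nopt$.
\item If $M\ge a\sqrt{T\tau}/(1-\ell)$, that is if $J\le 1$, then $n^*(\alpha,\beta)\le C\,\nopt$. More precisely, the voting test based on the coincidence count with $\delta\in[\tau/2,\tau]$ and $q=2+1/r$ has Type II error at most $\beta$ for all $n\ge C\,\nopt$.
\end{enumerate}
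\end{theorem}

The first factor of $\nopt$ equals $(1+1/r)/J$. When $\nu M\ge a$ and $\kappa T\ge1$, $\nopt$ has the order of
\[
\frac{M^2(1-\ell)^3}{\ell^2\,bT}\,\log\frac1{\alpha\beta},
\]
which does not depend on $\nu$. When $\nu M<a$, the first factor is linear in $M$. The obstacle is then to see at least one cluster that reaches both neurons.

For a direct comparison with \cite{TLRT}, we also state what we obtain for the test studied there.

\begin{prop}\label{prop:single}
Let $\alpha,\beta\in(0,1)$, $0<\delta\le T$ and $\delta'=\min(\delta,\tau)$. The permutation test based on the coincidence count has Type II error at most $\beta$ if $n\ge C/\sqrt{\alpha\beta}$ and
\begin{equation}\label{eq:single}
n\ge\frac{C}{\alpha\beta}\,\frac{(1+1/r)\,\delta}{\gamma^2T\delta'^2}\,\big[1+\gamma\delta'(1+\gamma\tau)\big].
\end{equation}
\end{prop}

In our notation, \cite[Theorem 2.4]{TLRT} assumes $\kappa T>4$ and requires
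\[
n\ge\frac{C}{\alpha\beta}\,\frac{(1+1/r)^2\,\delta}{\gamma^2T\delta'^2}\,\big[1+(m+\gamma)\delta(1+\gamma\tau)\big].
\]
For $\delta=\tau$ and $J\le1$, condition \eqref{eq:single} thus saves a factor of order $(1+1/r)(1+m\tau)$. By Theorem~\ref{th:main}, nothing more can be saved at fixed $\alpha$ and $\beta$.

\begin{remark}
Without the vote, this test does not satisfy Theorem~\ref{th:main}(2). Fix $\delta$ and the parameters, on which the constants of this remark depend. Let $\alpha<1/n$ and $k=\lceil C\sqrt n\rceil$. Consider the event where $X^1_1$ and $X^2_2$ consist of $k$ spikes in $[0,\delta]$, $X^2_1$ and $X^1_2$ are empty, and the other trials have at most $k^2$ coincidences in total. By using childless ancestors and Markov's inequality, one sees that it has probability at least $e^{-C\sqrt n\log n}$. On this event $\mathbf S^\pi\ge\mathbf S^{\mathrm{id}}$ whenever $\pi(1)=2$, so the test accepts. Hence $n=O(\log(1/\alpha))$ is not enough when $\alpha=\beta\to0$.
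\end{remark}

We now remove the condition on $M$. Define
\begin{equation}\label{eq:I}
I=\min(1,r)\,G,\qquad
G=\begin{cases}J&\text{if }\gamma\tau\le1,\\ \log(e\gamma\tau)+T\sqrt{\gamma\kappa}&\text{if }\gamma\tau>1.\end{cases}
\end{equation}

\begin{theorem}\label{th:all}
Let $\alpha,\beta\in(0,1/4]$ and $h(t)=ae^{-bt}$. For all $M\ge2$, $\nu>0$, $0<a<b$ and $T>0$,
\[
c\Big(1+\frac1I\Big)\le n^*(\alpha,\beta)\le C\Big(1+\frac1I\Big)\log\frac1{\alpha\beta}.
\]
Moreover $n^*(\alpha,\beta)\ge c\log(1/\beta)/I$ if $I\le1$.
\end{theorem}

The case $\gamma\tau>1$ requires $M(1-\ell)^2<\ell$, so it concerns nearly critical networks. If in addition $\nu M<a$, then $I=r\log(e\gamma\tau)+\nu T\sqrt{M/\ell}$, which increases with $M$. In this regime a larger network makes the detection easier.

\begin{remark}
For fixed $\alpha$ and $\beta$, Theorem~\ref{th:all} settles the order of $n^*$ completely. The joint dependence on $(\alpha,\beta)$ is settled when $J\le1$, and when $I\le1$ and $\beta\le\alpha$. We do not settle it in the other cases. For $\alpha=\beta$ and $I>1$, the gap is at most a factor of order $\log\log(1/\alpha)$. Indeed, any sample has probability at least $n^{-2n}$ under the product of its empirical marginals. A test of level $\alpha$ therefore has power at most $\alpha n^{2n}$.
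\end{remark}

\subsection{Hawkes model with a general kernel}
We now fix $\nu$, $h$ and $T$, and let $M$ grow. Put
\[
\Psi=\sum_{k\ge1}h^{*k},\qquad g(t)=\Psi(|t|)+\int_0^\infty\Psi(s)\Psi(s+|t|)\dd s .
\]
Both functions are bounded. Write $\langle w,g\rangle=\int_{[0,T]^2}w(u-v)g(u-v)\dd u\dd v$ and $\|w\|^2=\langle w,w\rangle$. Let $\Phi$ be the standard Gaussian distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}\label{th:sharp}
Consider Model~\ref{mod}, let $\alpha\in(0,1)$, and let $M\to\infty$ with $n/M^2\to x\in(0,\infty)$.
\begin{enumerate}
\item The power of any sequence of tests of level $\alpha$ has upper limit at most $\Phi(\sqrt x\,\|g\|-z_\alpha)$.
\item If $w$ is bounded and $\|w\|>0$, the power of the permutation test based on $\varphi_w$ tends to $\Phi\big(\sqrt x\,\langle w,g\rangle/\|w\|-z_\alpha\big)$.
\end{enumerate}
Hence the weight $w=g$ is asymptotically optimal, and for $0<\beta<1-\alpha$,
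\[
\lim_{M\to\infty}\frac{n^*(\alpha,\beta)}{M^2}=\frac{(z_\alpha+z_\beta)^2}{\|g\|^2}.
\]
\end{theorem}

For the exponential kernel, $g(t)=\frac{a(2-\ell)}{2(1-\ell)}e^{-\kappa|t|}$, and we get
\[
n^*(\alpha,\beta)\sim\frac{8(1-\ell)^4\,(z_\alpha+z_\beta)^2}{\ell^2(2-\ell)^2\,(2\kappa T-1+e^{-2\kappa T})}\;M^2 .
\]
The efficiency of a weight $w\ge0$ is $\langle w,g\rangle^2/(\|w\|\|g\|)^2$. For the coincidence count, it tends to $2(1-e^{-\kappa\delta})^2/(\kappa\delta)$ as $T\to\infty$. The best delay is then $\delta\approx1.26/\kappa$, with efficiency $0.81$. This confirms the order of $\delta$ suggested in \cite{TLRT}.

\section{Main steps of the proofs and entropy bounds}\label{sec:steps}

In this section the kernel is exponential. Theorem~\ref{th:sharp} is proved in Appendix~\ref{app:sharp}.

\subsection{Three intermediate results}
The first one concerns the moments of the coincidence count.

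\begin{lemma}\label{lem:mom}
For the coincidence count with $0<\delta\le T$, put $\delta'=\min(\delta,\tau)$ and $\Theta=1+\gamma\delta'(1+\gamma\tau)$. Then
\[
\Delta\ge c\,m\gamma T\delta',\qquad v_0\le Cm^2T\delta\,\Theta,\qquad v_1\le C(1+1/r)\,m^2T\delta\,\Theta .
\]
\end{lemma}

Proposition~\ref{prop:single} follows at once from Lemmas~\ref{lem:perm} and~\ref{lem:mom}.

The second result is a quantitative propagation of chaos. Let $H(\cdot\,|\,\cdot)$ be the relative entropy. Let $\iP_k$ be the law of $(N^1,\dots,N^k)$ on $[0,T]$, let $\iR_k$ be the law of $k$ independent Poisson processes of rate $m$, and put $\iR=\iR_2$.

\begin{prop}\label{prop:ent}
For all values of the parameters and $1\le k\le M$,
\begin{equation}\label{eq:forward}
H(\iP_k\,|\,\iR_k)\le Ck^2J\,\frac{\log(2+1/r)}{1+1/r}.
\end{equation}
If $r\ge80$, then also
\begin{equation}\label{eq:reverse}
H(\iR\,|\,\iP)\le CJ .
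\end{equation}
\end{prop}

For small $r$ we use another product measure. Let $\Lambda(t)$ be the mean number of clusters that contain a spike of neuron 1 in $[0,t]$. Let $\Gamma(t)$ be the mean number of clusters that contain spikes of both neurons 1 and 2 in $[0,t]$.

\begin{lemma}\label{lem:shared}
There is a product measure $\iQ$ such that $H(\iQ\,|\,\iP)\le\Gamma(T)\le2rJ$. Moreover, if $\gamma\min(t,1/\kappa)>1$ and $G(t)=\log\big(e\gamma\min(t,1/\kappa)\big)+t\sqrt{\gamma\kappa}$, then
\begin{equation}\label{eq:shared}
c\,rG(t)\le\Gamma(t)\le\Lambda(t)\le2rG(t).
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{th:main}}
\textbf{Step 1: lower bound.} Take a test of level $\alpha$ with Type II error at most $\beta$, and a product measure $\iQ$. The relative entropy between Bernoulli laws of parameters $p$ and $p'$ is at least $p\log(1/p')-\log2$. Since $\alpha,\beta\le1/4$, the data processing inequality gives
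\begin{equation}\label{eq:dp}
nH(\iP\,|\,\iQ)\ge\frac14\log\frac1\alpha,\qquad nH(\iQ\,|\,\iP)\ge\frac14\log\frac1\beta .
\end{equation}
The first inequality, with $\iQ=\iR$ and \eqref{eq:forward}, gives the term in $\alpha$ of $\nopt$. Next, some product measure satisfies $H(\iQ\,|\,\iP)\le CJ/(1+1/r)$. This follows from \eqref{eq:reverse} if $r\ge80$, and from Lemma~\ref{lem:shared} if $r<80$. The second inequality then gives the term in $\beta$.

\textbf{Step 2: upper bound.} For $\delta\in[\tau/2,\tau]$, Lemma~\ref{lem:mom} gives
\begin{equation}\label{eq:ratios}
\frac{v_0}{\Delta^2}\le C\,\frac{(1+\gamma\tau)^2}{J},\qquad \frac{v_1}{\Delta^2}\le C\,(1+1/r)\frac{(1+\gamma\tau)^2}{J}.
\end{equation}
Here $(\gamma\tau)^2\le J\le1$. With $q=2+1/r$, the condition of Lemma~\ref{lem:vote} holds as soon as $n\ge CB(1+1/r)/J$, and this quantity is at most $C\,\nopt$. \qed

\subsection{Proof of Theorem~\ref{th:all}}
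\textbf{Step 1: lower bounds.} Since $n^*\ge1$, we may assume $I\le1$. If $r<80$, Lemma~\ref{lem:shared} gives $H(\iQ\,|\,\iP)\le2rG\le160I$. If $r\ge80$, then $G=I\le1$, which forces $\gamma\tau\le1$ and $I=J$. So $H(\iR\,|\,\iP)\le CI$ by \eqref{eq:reverse}. In both cases \eqref{eq:dp} yields $n^*\ge c\log(1/\beta)/I$.

\textbf{Step 2: upper bound if $\gamma\tau\le1$ or $r\ge1$.} By Lemma~\ref{lem:vote} with $q=2$, it is enough to find $\varphi$ with $\Delta>0$ and $(v_0+v_1)/\Delta^2\le C(1+1/I)$. The coincidence count works. Indeed, the ratios in \eqref{eq:ratios} are at most $C/I$ if $\gamma\tau\le1$. They are at most $C\tau/T\le C$ if $\gamma\tau>1$ and $r\ge1$.

\textbf{Step 3: upper bound if $\gamma\tau>1$ and $r<1$.} Let $\xi^i$ be the indicator that $X^i$ has a spike in $[0,t]$, and take $\varphi=\xi^1\xi^2$. Then $\bphi=(\xi^1-\E\xi^1)(\xi^2-\E\xi^2)$, so that $v_0,v_1\le\E\xi^1\le\Lambda(t)$. Since the clusters form a Poisson process,
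\[
\Delta=e^{-2\Lambda(t)+\Gamma(t)}-e^{-2\Lambda(t)}\ge e^{-2\Lambda(t)}\,\Gamma(t).
\]
If $\Lambda(T)\le1$, take $t=T$. Then \eqref{eq:shared} gives $(v_0+v_1)/\Delta^2\le C/(rG)=C/I$. Otherwise, as $\Lambda$ is $m$-Lipschitz, there is $t\in[1/m,T]$ with $\Lambda(t)=1$. We have $\gamma t\ge1/r>1$ and $\gamma/\kappa>1$, so \eqref{eq:shared} applies and gives $\Gamma(t)\ge c$. Hence $(v_0+v_1)/\Delta^2\le C$. \qed

\begin{thebibliography}{99}
\bibitem{Albert} M.~Albert. Concentration inequalities for randomly permuted sums. In \emph{High Dimensional Probability VIII}. Birkh\"auser, 2019.
\bibitem{ABFR} M.~Albert, Y.~Bouret, M.~Fromont and P.~Reynaud-Bouret. Bootstrap and permutation tests of independence for point processes. \emph{Ann. Statist.} 43, 2015.
\bibitem{Bolt} E.~Bolthausen. An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66, 1984.
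\bibitem{Bremaud} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.
\bibitem{DFH} S.~Delattre, N.~Fournier and M.~Hoffmann. Hawkes processes on large networks. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{DLV} A.~Duarte, D.~Loukianova and A.~Velleret. LAN property for the parameter of the jump rate in mean field interacting systems of neurons. arXiv:2605.03698, 2026.
\bibitem{HJK} P.~Harremo\"es, O.~Johnson and I.~Kontoyiannis. Thinning, entropy, and the law of thin numbers. \emph{IEEE Trans. Inform. Theory} 56, 2010.
\bibitem{HO} A.~G. Hawkes and D.~Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11, 1974.
\bibitem{Hoeffding} W.~Hoeffding. A combinatorial central limit theorem. \emph{Ann. Math. Statist.} 22, 1951.
\bibitem{JVV} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43, 1986.
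\bibitem{JHR} S.~Jovanovi\'c, J.~Hertz and S.~Rotter. Cumulants of Hawkes point processes. \emph{Phys. Rev. E} 91, 2015.
\bibitem{KBW} I.~Kim, S.~Balakrishnan and L.~Wasserman. Minimax optimality of permutation tests. \emph{Ann. Statist.} 50, 2022.
\bibitem{Lacker} D.~Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.} 4, 2023.
\bibitem{LL} D.~Lacker and L.~Le~Flem. Sharp uniform-in-time propagation of chaos. \emph{Probab. Theory Related Fields} 187, 2023.
\bibitem{LBBHD} J.~Linkerh\"agner, M.~Bortolasi, L.~Baldassari, M.~V. de~Hoop and I.~Dokmani\'c. On minimal observation time for recovering latent Hawkes networks. arXiv:2605.08400, 2026.
\bibitem{PJL} A.~Pensia, V.~Jog and P.-L. Loh. The sample complexity of simple binary hypothesis testing. In \emph{Conference on Learning Theory}, 2024.
\bibitem{TLRT} J.~Tchouanti, E.~L\"ocherbach, P.~Reynaud-Bouret and E.~Tanr\'e. Separation rates for the detection of synchronization of interacting point processes in a mean field frame. Application to neuroscience. arXiv:2402.01919, 2024 (numbering of the revised version).
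\bibitem{vdV} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem{Zhang} M.~S. Zhang. Sharp propagation of chaos in R\'enyi divergence. arXiv:2601.10076, 2026.
\end{thebibliography}

\appendix

\section{Control of variances}

\subsection{Proof of Lemma~\ref{lem:perm}}\label{app:perm}
We may replace $\varphi$ by $\bphi$. Put $a_{ij}=\bphi(X^1_i,X^2_j)$. Let $(\hat a_{ij})$ be the orthogonal projection of $(a_{ij})$ on the matrices whose row and column sums vanish. Given the sample and for a uniform $\pi$, the mean and the variance of $\mathbf S^\pi$ are \cite{Hoeffding}
\[
\mu=\frac1n\sum_{i,j}a_{ij},\qquad s^2=\frac1{n-1}\sum_{i,j}\hat a_{ij}^2\le\frac1{n-1}\sum_{i,j}a_{ij}^2 .
\]
Thus $\E[s^2]\le nv_0+2(v_1+\Delta^2)$. By Chebyshev's inequality the critical value is at most $\mu+s/\sqrt\alpha$.

The variable $Z=\mathbf S^{\mathrm{id}}-\mu=(1-\frac1n)\sum_ia_{ii}-\frac1n\sum_{i\ne j}a_{ij}$ has mean $(n-1)\Delta$. For $i\ne j$, the integral of $a_{ij}$ over $X_i$ vanishes, and so does its integral over $X_j$. Hence two off-diagonal entries $a_{ij}$ and $a_{kl}$ are orthogonal unless $\{i,j\}=\{k,l\}$. It follows that $\E[(\sum_{i\ne j}a_{ij})^2]\le2n^2v_0$ and $\mathrm{Var}(Z)\le2nv_1+4v_0$.

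If the test accepts, then $Z\le(n-1)\Delta/2$ or $s/\sqrt\alpha\ge(n-1)\Delta/2$. Since $n-1\ge n/2$, this has probability at most
\[
\frac{16}{n^2\Delta^2}\Big(2nv_1+4v_0+\frac{nv_0+2(v_1+\Delta^2)}{\alpha}\Big),
\]
which is less than the announced bound. \qed

\subsection{Proof of Lemma~\ref{lem:vote}}
Among $B$ independent events of probability at most $p$, at least $B/2$ occur with probability at most $2^Bp^{B/2}$. The choice $p=\alpha_0:=\alpha^{2/B}/4$ gives the level. By definition of $B$ we have $1/\alpha_0\le4q$. Let $n_0=\lfloor n/B\rfloor$. If $C$ is large, then $n_0\alpha_0\ge1$, and by Lemma~\ref{lem:perm} each group accepts with probability at most
\[
\frac{48}{n_0}\Big(1+\frac{2v_1+4qv_0}{\Delta^2}\Big)\le\frac1{4e^2}.
\]
The Type II error is then at most $e^{-B}\le\beta$. \qed

\subsection{Proof of Lemma~\ref{lem:mom}}
Let $w=\ind_{[-\delta,\delta]}$ and $\dd\tilde X^i_t=\dd X^i_t-m\dd t$. All integrals are over powers of $[0,T]$. We have $\bphi=\int w(u-v)\dd\tilde X^1_u\dd\tilde X^2_v$. Let $k_{ij}$ be the covariance measure of $(X^i,X^j)$, and let $k_{1122}$ be the joint cumulant measure of $(X^1,X^1,X^2,X^2)$. The expression of a centered fourth moment in terms of cumulants gives
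\begin{equation}\label{eq:v0v1}
\begin{aligned}
v_0&=\int w(u-v)w(u'-v')\,k_{11}(\dd u,\dd u')k_{22}(\dd v,\dd v'),\\
v_1&=v_0+\int w(u-v)w(u'-v')\big[k_{12}(\dd u,\dd v')k_{12}(\dd u',\dd v)+k_{1122}(\dd u,\dd u',\dd v,\dd v')\big].
\end{aligned}
\end{equation}
A cumulant measure of a Poisson cluster process is the mean measure of the tuples of points that lie in one cluster \cite[Theorem 4.3]{TLRT}. Let $c_j$ be the density of the $j$-tuples of distinct points of one cluster that are given to prescribed neurons. It is $M^{-j}$ times the off-diagonal cumulant density of $N$. In our notation, \cite[Lemma 4.6]{TLRT} states that
\begin{equation}\label{eq:cj}
c_2(u,v)=\Big(1-\frac\ell2\Big)m\gamma\,e^{-\kappa|u-v|},\qquad c_j(t_1,\dots,t_j)\le Cm\gamma^{j-1}e^{-\kappa(\max_it_i-\min_it_i)}\quad(j=3,4).
\end{equation}
The measure $k_{12}$ has density $c_2$. The measures $k_{11}$ and $k_{22}$ have in addition the mass $m\dd u$ on the diagonal. The measure $k_{1122}$ has density $c_4$ off the diagonals, $c_3$ on each of $\{u=u'\}$ and $\{v=v'\}$, and $c_2$ on their intersection.

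The set $\{|u-v|\le\delta'\}$ has area at least $T\delta'$, so $\Delta=\int wc_2\ge m\gamma T\delta'/(2e)$. For the variances, note that for all $y$ and $y'$,
\[
\int w(y-x)e^{-\kappa|x-y'|/2}\dd x\le4\delta',\qquad \int e^{-\kappa|x-y|/2}\dd x\le4\tau,\qquad \int w(u-v)\dd u\dd v\le2T\delta .
\]
Note also that $c_4\le Cm\gamma^3e^{-\kappa|u-u'|/2}e^{-\kappa|v-v'|/2}$. In each term of \eqref{eq:v0v1}, fix $(u,v)$ and integrate over the free variables among $v'$ and $u'$. The first one gives a factor $4\delta'$ and the second a factor $4\tau$. So $v_0$ and the term in $k_{12}k_{12}$ are at most $Cm^2T\delta(1+\gamma\delta'+\gamma^2\delta'\tau)$. The term in $k_{1122}$ is at most $Cm\gamma T\delta(1+\gamma\delta'+\gamma^2\delta'\tau)$. Since $m\gamma=m^2/r$, this ends the proof. \qed

\begin{remark}
The same argument applies to the jittering model of \cite{TLRT}. There $X^i$ is a Poisson process of rate $m_i$, and the two trains share a Poisson process of rate $\eta\le\min(m_1,m_2)$, up to i.i.d.\ displacements. In \eqref{eq:v0v1} we get $v_0=m_1m_2\int w$. The term in $k_{12}k_{12}$ is at most $\eta^2\int w$, and the term in $k_{1122}$ equals $\Delta$. By Lemma~\ref{lem:vote}, it suffices that
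\[
n\ge C\log\frac1{\alpha\beta}\,\Big(1+\frac1\Delta+\frac{m_1m_2T\delta}{\Delta^2}\Big).
\]
Compared with \cite[Theorem 2.3]{TLRT}, this replaces $1/(\alpha\beta)$ by its logarithm and removes a factor $1+\max(m_1,m_2)\delta$.
\end{remark}

\section{Entropy bounds: proof of Proposition~\ref{prop:ent}}

\subsection{The filter}
Put $\eps=a/M$ and $\lambda_t=\nu+\eps\int_{(-\infty,t]}e^{-b(t-s)}\dd N_s$. Each neuron has intensity $\lambda_{t-}$. The process $\lambda$ is a stationary Markov process on $[\nu,\infty)$, with generator
\[
Af(x)=-\kappa(x-m)f'(x)+Mx\big[f(x+\eps)-f(x)-\eps f'(x)\big].
\]
It has moments of all orders, because the size of a cluster has exponential moments. We shall often use that $\eps\le\gamma$ and $M\eps^2\le\gamma\kappa$. By stationarity, the moments $\mu_j=\E[(\lambda_t-m)^j]$ satisfy
\[
j\kappa\mu_j=M\sum_{i=2}^j\binom ji\eps^i(m\mu_{j-i}+\mu_{j-i+1}).
\]
This gives successively
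\begin{equation}\label{eq:mu}
\mu_1=0,\qquad\mu_2\le m\gamma/2,\qquad0\le\mu_3\le m\gamma^2,\qquad\mu_4\le m^2\gamma^2+3m\gamma^3 .
\end{equation}

Let $Y$ be the restriction of $N^1+\dots+N^k$ to $[0,T]$. Under both $\iP_k$ and $\iR_k$, the labels of the points of $Y$ are i.i.d.\ uniform given $Y$. The relative entropies can therefore be computed on $Y$. Let $(\mathcal G_t)$ be the filtration of $Y$ and put
\[
\E_t=\E[\,\cdot\,|\,\mathcal G_t],\qquad \hl_t=\E_t[\lambda_t]\ge\nu,\qquad V_t=\E_t[(\lambda_t-\hl_t)^2].
\]
We use the following classical facts \cite[Chapters II--IV and VI]{Bremaud}. The $\mathcal G$-intensity of $Y$ is $k\hl_{t-}$, and
\begin{equation}\label{eq:lik}
\log\frac{\dd\iP_k}{\dd\iR_k}=\int_0^T\log\frac{\hl_{t-}}{m}\dd Y_t-k\int_0^T(\hl_t-m)\dd t .
\end{equation}
If $Z_t-\int_0^tz_s\dd s$ is a martingale in the filtration of the network, with $z$ integrable, then $\E_t[Z_t]-\int_0^t\E_s[z_s]\dd s$ is a $\mathcal G$-martingale. Finally, every $\mathcal G$-martingale is a stochastic integral with respect to $\dd Y_t-k\hl_t\dd t$.

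Hence there is a predictable process $K$ such that
\begin{equation}\label{eq:filter}
\dd\hl_t=-\kappa(\hl_t-m)\dd t+K_t(\dd Y_t-k\hl_t\dd t),\qquad\hl_0=m .
\end{equation}
For a bounded $\mathcal G$-predictable process $f$ we have $\E\int f_t\hl_t\dd Y_t=\E\int f_t\lambda_t\dd Y_t$. At a jump of $Y$, $\hl$ jumps by $K$ and $\lambda$ jumps by $\eps$. Compensating both sides gives $(\hl_t+K_t)\hl_t=\E_t[(\lambda_t+\eps)\lambda_t]$ almost everywhere, that is
\begin{equation}\label{eq:gain}
K_t=\eps+V_t/\hl_t .
\end{equation}

\subsection{Proof of Inequality \texorpdfstring{\eqref{eq:forward}}{}}
\textbf{Step 1.} We claim that
\begin{equation}\label{eq:K}
\E[\hl_tK_t]\le2m\gamma,\qquad\E[\hl_tK_t^2]\le Cm\gamma^2 .
\end{equation}
The first bound follows from \eqref{eq:gain} and $\E[V_t]\le\mu_2$. For the second, it is enough to prove that $\E[V_t^2/\hl_t]\le Cm\gamma^2$. By the Cauchy--Schwarz inequality,
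\[
V_t^2/\hl_t\le(\E_t[\lambda_t^2])^2/\hl_t\le\E_t[\lambda_t^3].
\]
If $r\le1$ we are done, since $\E[\lambda_t^3]=m^3+3m\mu_2+\mu_3\le4m\gamma^2$. Let $r>1$ and put $Z=(\E_t[(\lambda_t-m)^4])^{1/4}$. On $\{\hl_t\ge m/2\}$ we have $V_t^2/\hl_t\le2Z^4/m$. On the complement $Z\ge m/2$, so $\E_t[\lambda_t^3]\le(m+Z)^3\le54Z^4/m$. As $\E[Z^4]=\mu_4\le4m^2\gamma^2$, the claim follows.

\textbf{Step 2.} By \eqref{eq:lik},
\[
H(\iP_k\,|\,\iR_k)=k\int_0^T\E[\Xi(\hl_t)]\dd t,\qquad\Xi(x)=x\log\frac xm-x+m\le\frac{(x-m)^2}m .
\]
By \eqref{eq:filter}, $\frac{\dd}{\dd t}\E[(\hl_t-m)^2]=-2\kappa\E[(\hl_t-m)^2]+k\E[\hl_tK_t^2]$. Hence $\E[(\hl_t-m)^2]\le Ckm\gamma^2\tau$ on $[0,T]$, and $H(\iP_k\,|\,\iR_k)\le Ck^2J$. This proves \eqref{eq:forward} when $r\ge1$.

\textbf{Step 3.} Let $r<1$. We have $(x-m)\Xi'(x)\ge\Xi(x)$ by convexity, and
\[
\Xi(x+K)-\Xi(x)-K\Xi'(x)\le K\log(1+K/x)\le K\log(1+1/r)+3K(rK/x)^{1/3}.
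\]
Therefore, by \eqref{eq:filter}, \eqref{eq:K} and Jensen's inequality,
\[
\frac{\dd}{\dd t}\E[\Xi(\hl_t)]+\kappa\E[\Xi(\hl_t)]\le k\log(1+1/r)\E[\hl_tK_t]+3kr^{1/3}\E\big[(\hl_tK_t^2)^{2/3}\big]\le Ckm\gamma\log(1+1/r).
\]
It follows that $H(\iP_k\,|\,\iR_k)\le Ck^2m\gamma T\tau\log(1+1/r)=Ck^2rJ\log(1+1/r)$. \qed

\subsection{Proof of Inequality \texorpdfstring{\eqref{eq:reverse}}{}}
Here $k=2$ and $r\ge80$. We must control $\hl$ when the filter is fed with Poisson data. We do so through an exponential moment under the true law. For $x\geq\nu$, set
\[
F(x)=x-m-m\log\frac xm,\qquad W=\frac F\gamma,\qquad D(x)=(x-m)W'(x)=\frac{(x-m)^2}{\gamma x}\ge W(x).
\]

\textbf{Step 1: a Lyapunov function.} Since $\eps\le\gamma$ and $\eps m=\gamma\nu\le\gamma x$, we have $\eps|W'|\le1$. The remainder $\zeta(x)=W(x+\eps)-W(x)-\eps W'(x)$ lies between $0$ and $\eps^2m/(2\gamma x^2)$. Thus
\begin{equation}\label{eq:elem}
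\zeta\le\frac{\eps}{2x}\le\frac12,\qquad Mx\zeta\le\frac{\kappa m}{2x},\qquad Mx(\eps W')^2\le\kappa D,\qquad\frac mx\le2+\frac D4 .
\end{equation}
The last bound holds because $D\ge rm/(4x)$ when $x<m/2$. Recall that $e^y\le1+y+y^2$ for $|y|\le1$. For $0<s\le1/4$ we get
\begin{equation}\label{eq:lyap}
e^{-sW}Ae^{sW}\le-s\kappa D+Mx\big[s\zeta+2s^2(\eps W')^2+2s^2\zeta^2\big]\le s\kappa\Big(\frac mx-\frac D2\Big)\le s\kappa\Big(2-\frac W4\Big).
\end{equation}
In particular $f=e^{W/4}$ satisfies $Af\le\kappa(C-f)$, so that $\E[f(\lambda_t)\,|\,\lambda_0]\le e^{-\kappa t}f(\lambda_0)+C$. By stationarity, $\E[f(\lambda_0)\wedge j]\le\E[(e^{-\kappa t}f(\lambda_0)+C)\wedge j]$. Letting $t$ and then $j$ tend to infinity, we obtain
\begin{equation}\label{eq:exp}
\E[e^{W(\lambda_0)/4}]\le C .
\end{equation}

\textbf{Step 2: a rough bound.} Let $\eP$ be the law of the network up to time $T$. Let $\tilde\eP$ be the law obtained when, from time $0$ on, neurons 1 and 2 spike at the constant rate $m$ while the others keep the intensity $\lambda_{t-}$. Under $\tilde\eP$ the pair $(X^1,X^2)$ has law $\iR$. By \eqref{eq:elem}, the new generator of $\lambda$ satisfies
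\[
\tilde AW=-(\kappa+2\eps)D+\big((M-2)x+2m\big)\zeta\le(\kappa+2\eps)\Big(\frac m{2x}-D\Big)\le(\kappa+2\eps)\Big(1-\frac W2\Big).
\]
So $\tilde\E[W(\lambda_t)]\le2+\E[W(\lambda_0)]\le C$. By data processing and Girsanov's formula,
\begin{equation}\label{eq:rough}
H(\iR\,|\,\iP)\le H(\tilde\eP\,|\,\eP)=2\int_0^T\tilde\E[F(\lambda_t)]\dd t\le C\gamma T .
\end{equation}
Put $\theta=\gamma\tau$, so that $J=\theta\gamma T=\theta^2T/\tau$. If $\theta>2^{-9}$, then \eqref{eq:rough} implies \eqref{eq:reverse}. From now on we assume $\theta\le2^{-9}$.

\textbf{Step 3: pathwise bounds on the filter.} Let $W_t=W(\lambda_t)$ and $U_t=e^{s(t)W_t}$, with $s(t)=\frac18-\frac t{16T}\in[\frac1{16},\frac18]$. By \eqref{eq:exp}, the local martingale part of $U$ is a martingale. We use \eqref{eq:lyap} and $\kappa\le1/\tau\le\kappa+1/T$ to find that
\begin{equation}\label{eq:driftU}
\text{the drift of }\E_t[U_t]\text{ is at most }\ \frac1\tau\,\E_t\Big[\Big(\frac14-\frac{W_t}{64}\Big)U_t\Big].
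\end{equation}
From $(x-m)^2\le2\max(x,m)F(x)$ we get $(x-m)^2\le4mF+4F^2\le Cm\gamma e^{W/80}$. Moreover $m/x\le e^{1+F/m}\le e^{1+W/80}$. With $Z=\E_t[e^{W_t/80}]\ge1$, this yields $V_t\le Cm\gamma Z$ and $m/\hl_t\le\E_t[m/\lambda_t]\le eZ$. Hence $K_t\le C\gamma Z^2$ by \eqref{eq:gain}. Jensen's inequality gives $Z^5\le\E_t[U_t]$ and $F(\hl_t)\le\gamma\E_t[W_t]$. Therefore
\begin{equation}\label{eq:path}
\frac{mK_t^2}{\hl_t}+F(\hl_t)^2\le C\gamma^2\E_t[U_t],\qquad F(\hl_t)\E_t[U_t]\le\gamma\E_t[W_tU_t].
\end{equation}
The second bound also uses Chebyshev's association inequality, $U_t$ being an increasing function of $W_t$.

\textbf{Step 4: a supermartingale.} Let $\varrho(t)=\int_0^{T-t}e^{-\kappa s}\dd s$. Then $\varrho\le\tau$ and $\varrho'-\kappa\varrho=-1$. Define
\[
\mathcal V_t=1+4\varrho(t)F(\hl_t)+\theta^2\E_t[U_t]\ge1,
\]
and let $\mathcal D_t$ be its drift. Since $F''(x)=m/x^2$ and $K\ge0$, \eqref{eq:filter} shows that the drift of $F(\hl_t)$ is at most $-\kappa F(\hl_t)+mK_t^2/\hl_t$. With \eqref{eq:driftU} and \eqref{eq:path}, we obtain
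\begin{align*}
\mathcal D_t+4F(\hl_t)\mathcal V_t
&\le4\tau\frac{mK_t^2}{\hl_t}+16\tau F(\hl_t)^2+4\theta^2F(\hl_t)\E_t[U_t]+\frac{\theta^2}\tau\E_t\Big[\Big(\frac14-\frac{W_t}{64}\Big)U_t\Big]\\
&\le\frac{\theta^2}\tau\,\E_t\Big[\Big(C-\Big(\frac1{64}-4\theta\Big)W_t\Big)U_t\Big]\le C'\frac{\theta^2}\tau .
\end{align*}
In the last inequality we used $4\theta\le1/128$ and $U_t\le e^{W_t/8}$; the constant $C'$ is universal. Hence $\mathcal V_t\exp\big(4\int_0^tF(\hl_s)\dd s-C'\theta^2t/\tau\big)$ is a nonnegative local supermartingale. As $\mathcal V_0\le1+C\theta^2$ and $\theta^2\le J$,
\begin{equation}\label{eq:expmom}
\log\E\Big[\exp\Big(4\int_0^TF(\hl_t)\dd t\Big)\Big]\le CJ .
\end{equation}

\textbf{Step 5: conclusion.} The laws $\iP$ and $\iR$ are equivalent, and $\hl$ is a function of $Y$. The entropy inequality $\E_{\iR}[f]\le H(\iR\,|\,\iP)+\log\E[e^f]$ and \eqref{eq:expmom} give
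\[
4\,\E_{\iR}\Big[\int_0^TF(\hl_t)\dd t\Big]\le H(\iR\,|\,\iP)+CJ .
\]
The right hand side is finite by \eqref{eq:rough}. So both terms of \eqref{eq:lik} are integrable under $\iR$, and taking their expectation shows that the left hand side equals $2H(\iR\,|\,\iP)$. This proves \eqref{eq:reverse}. \qed

\section{Shared clusters: proof of Lemma~\ref{lem:shared}}

\textbf{Step 1: the product measure.} Consider the clusters seen in $[0,T]$ by neuron 1 but not 2, by neuron 2 but not 1, and by both. They form three independent Poisson processes. Let $\iQ$ be the law of $(X^1,X^2)$ after the third one is deleted. It is a product measure. The third process is empty with probability $e^{-\Gamma(T)}$. So $\iP\ge e^{-\Gamma(T)}\iQ$ and $H(\iQ\,|\,\iP)\le\Gamma(T)$. By \eqref{eq:cj}, $\Gamma(T)\le\int_{[0,T]^2}c_2\le2m\gamma T\tau=2rJ$.

\textbf{Step 2: an exact formula.} Mark each point independently with probability $q$. Let $u_q(s)$ be the probability that a cluster born at time $0$ has a marked point in $[0,s]$, and let $\omega_q=h*u_q$. The branching property gives
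\[
1-u_q=(1-q)e^{-\omega_q},\qquad\omega_q'=-b\omega_q+au_q,\qquad\omega_q(0)=0 .
\]
In the same way, a cluster born at time $-s<0$ has a marked point in $[0,t]$ with probability $1-e^{-v(s)}$, where $v(s)=e^{-bs}\omega_q(t)+h*(1-e^{-v})(s)$. Thus $v(0)=\omega_q(t)$ and
\[
v'=-(1-e^{-v})\chi(v),\qquad\chi(v)=\frac{bv}{1-e^{-v}}-a .
\]
We have $\chi(0)=\kappa$ and $b/2\le\chi'\le b$, so $v$ decreases to $0$. Ancestors arrive at rate $\nu M=ra$. The mean number of clusters with a marked point in $[0,t]$ is therefore
\[
\Lambda_q(t)=ra\Big(\int_0^tu_q(s)\dd s+\Upsilon(\omega_q(t))\Big),\qquad\Upsilon(\omega)=\int_0^\omega\frac{\dd v}{\chi(v)} .
\]
With $p=1/M$, we have $\Lambda=\Lambda_p$ and $\Gamma=2\Lambda_p-\Lambda_{2p}$.

\textbf{Step 3: upper bound.} Put $\sigma=\sqrt{\gamma\kappa}=\sqrt{abp}$. The assumption gives $\kappa<\sigma<\gamma$. It also gives $\ell>M(1-\ell)^2$, hence $\ell>1/2$. As $u_p$ is nondecreasing, $\omega_p\le u_p$. So $p\ge1-(1-u_p)e^{u_p}\ge u_p^2/2$, and
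\begin{equation}\label{eq:up}
\omega_p\le u_p\le\sqrt{2p}\le1,\qquad a\omega_p\le au_p\le\sqrt2\,\sigma,\qquad ap\le\sigma .
\end{equation}
From $u_p\le p+\omega_p$ we get $\omega_p'\le ap-\kappa\omega_p$, hence $b\omega_p(t)/\kappa\le\gamma\min(t,1/\kappa)$. Since $\Upsilon(\omega)\le\frac2b\log(1+\frac{b\omega}{2\kappa})$, we conclude that $\Lambda(t)\le2rG(t)$.

\textbf{Step 4: clusters born before time $0$.} We have $u_p\ge\omega_p-\omega_p^2/2+p-p\omega_p$. With \eqref{eq:up}, this gives $\omega_p'\ge ap-3\sigma\omega_p$, so
\begin{equation}\label{eq:omega}
\omega_p(s)\ge c\,ap\min(s,1/\sigma).
\end{equation}
The function $z=2u_p-u_{2p}$ is the probability that a cluster born at $0$ reaches both neurons in $[0,s]$. It is nonnegative and nondecreasing. Hence $y=2\omega_p-\omega_{2p}=h*z$ satisfies $0\le y\le z$. With $\omega=\omega_p(t)$, the bounds on $\chi'$ give
\[
2\Upsilon(\omega)-\Upsilon(\omega_{2p}(t))\ge2\Upsilon(\omega)-\Upsilon(2\omega)=2\int_0^\omega\frac{\chi(2v)-\chi(v)}{\chi(v)\chi(2v)}\dd v\ge\frac1{2b}\int_0^{b\omega/\kappa}\frac{x\dd x}{(1+x)^2}.
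\]
By \eqref{eq:omega}, $b\omega/\kappa\ge c\gamma\min(t,1/\sigma)$, and $\gamma\min(t,1/\sigma)>1$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma(t)\ge c\,r\log\big(e\gamma\min(t,1/\sigma)\big)+ra\int_0^tz(s)\dd s .
\end{equation}
If $\sigma t<1$, then $G(t)\le2\log(e\gamma t)$ and the proof is complete.

\textbf{Step 5: clusters born after time $0$.} Let $\sigma t\ge1$ and put $E=e^{-\omega_p}$. As $e^{-\omega_{2p}}=E^2e^y$,
\[
z=(1-E)^2+2pE(1-E)+(1-2p)E^2(e^y-1)\ge\omega_p^2/4+(1-2p-2\omega_p)y .
\]
By \eqref{eq:up}, $y'=-by+az\ge a\omega_p^2/4-6\sigma y$. By \eqref{eq:omega}, $\omega_p(s)^2\ge cp$ for $s\ge1/(4\sigma)$. Hence $z(s)\ge y(s)\ge c\,ap/\sigma$ for $s\ge1/(2\sigma)$. Since $a^2p=\ell\sigma^2$, the last term of \eqref{eq:Gamma} is at least $c\,r\sigma t$. Finally $G(t)\le\log(e\gamma/\sigma)+2\sigma t$, which gives \eqref{eq:shared}. \qed

\section{General kernels: proof of Theorem~\ref{th:sharp}}\label{app:sharp}

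In this appendix the constants depend on $\nu$, $h$ and $T$. As before, $\iR$ is the law of two independent Poisson processes of rate $m$, and $\bphi_w=\int w(u-v)\dd\tilde X^1_u\dd\tilde X^2_v$. We have $\E_{\iR}[\bphi_w\bphi_g]=m^2\langle w,g\rangle$.

\textbf{Step 1: expansion of the law in powers of $1/M$.} Let $M\mathsf L$ be the intensity measure of the nonempty traces $\mathcal C$ of the clusters on $[0,T]$. The measure $\mathsf L$ does not depend on $M$. If $Z$ is the total size of a cluster, then $\int e^{\eta|\mathcal C|}\mathsf L(\dd\mathcal C)\le\nu T\,\E[Ze^{\eta Z}]$, which is finite for small $\eta>0$. The factorial moment measures of $\mathsf L$ are absolutely continuous, because the delays between parents and children have densities. The first two have densities $m$ and $m\,g(u-v)$ \cite[Theorems 4.3 and 4.5]{TLRT}.

Consider the finite signed measures on pairs of finite configurations. With the convolution induced by superposition and the total variation norm, they form a commutative Banach algebra. Its unit $1$ is the Dirac mass at the empty pair. The measures that are absolutely continuous with respect to $\iR$ form a closed subalgebra, which contains $1$ and which we identify with $L^1(\iR)$.

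Define $e^i_t$ so that $1+e_t^i$ is the Dirac mass at a single spike of neuron $i$ at time $t$, and put $e_t=e^1_t+e^2_t$. The contribution of a point of $N$ at time $t$ has law $1+e_t/M$. The compound Poisson formula gives
\[
\iP=\exp\Big(M\int\Big[\prod_{t\in\mathcal C}\Big(1+\frac{e_t}M\Big)-1\Big]\mathsf L(\dd\mathcal C)\Big)=\exp\Big(\sum_{k\ge1}\frac{A_k}{M^{k-1}}\Big),\qquad A_k=\int\sum_{\substack{\mathcal C'\subset\mathcal C\\|\mathcal C'|=k}}\ \prod_{t\in\mathcal C'}e_t\ \mathsf L(\dd\mathcal C).
\]
Each $A_k$ belongs to $L^1(\iR)$ and has norm at most $4^k\int\binom{|\mathcal C|}k\mathsf L(\dd\mathcal C)\le C^k$. Moreover $\exp(A_1)=\iR$. For large $M$ we may thus write
\[
\frac{\dd\iP}{\dd\iR}=1+\frac SM+\sum_{j\ge2}\frac{b_j}{M^j},\qquad\E_{\iR}|b_j|\le C^j,
\]
where $S$ is the density of the product $\iR A_2$. Since $A_2=\frac m2\int g(u-v)e_ue_v\dd u\dd v$, the Mecke formula for Poisson processes gives
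\[
S=S_0+\frac{\bphi_g}m,\qquad S_0=\frac1{2m}\sum_{i=1}^2\int_{u\ne v}g(u-v)\dd\tilde X^i_u\dd\tilde X^i_v .
\]
These variables are in $L^2(\iR)$, and $S_0$ is orthogonal to every $\bphi_w$.

\textbf{Step 2: differentiability in quadratic mean.} For a large $M_0$, the variable $\bar b=\sum_{j\ge2}M_0^{2-j}|b_j|$ is in $L^1(\iR)$. For $y\ge-1$ we have $|\sqrt{1+y}-1|\le\min(|y|,\sqrt{|y|})$, and this bound is subadditive. So for $M\ge M_0$,
\[
M\big|\sqrt{\dd\iP/\dd\iR}-1\big|\le|S|+\bar b^{1/2}.
\]
By dominated convergence, $M(\sqrt{\dd\iP/\dd\iR}-1)\to S/2$ in $L^2(\iR)$. By \cite[Lemma 25.14]{vdV}, such a convergence implies that under $\iR^{\otimes n}$, when $n/M^2\to x$,
\begin{equation}\label{eq:lan}
\log\frac{\dd\iP^{\otimes n}}{\dd\iR^{\otimes n}}=\sqrt{\frac xn}\sum_{i=1}^nS(X_i)-\frac x2\E_{\iR}[S^2]+o_P(1).
\end{equation}
The same argument applies to $\iQ=\iP^1\otimes\iP^2$, with $\prod e_t$ replaced by $\prod e^1_t+\prod e^2_t$ in $A_k$. It gives \eqref{eq:lan} with $S_0$ in place of $S$. In particular $\iP^{\otimes n}$ and $\iQ^{\otimes n}$ are contiguous to $\iR^{\otimes n}$.

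\textbf{Step 3: the best power.} By Le Cam's third lemma \cite[Example 6.7]{vdV}, the log-likelihood ratio of $\iP^{\otimes n}$ to $\iQ^{\otimes n}$ is asymptotically Gaussian with variance $x\|g\|^2$. Its limiting mean is $-x\|g\|^2/2$ under $\iQ^{\otimes n}$, and $x\|g\|^2/2$ under $\iP^{\otimes n}$. Since $\iQ$ is a product measure, the Neyman--Pearson lemma gives the first assertion.

\textbf{Step 4: the permutation test.} We use the notation of Appendix~\ref{app:perm} with $\bphi=\bphi_w$, and first work under $\iR^{\otimes n}$. The $a_{ij}$ have moments of all orders. They are centered and orthogonal, with variance $m^2\|w\|^2$. Entries in different rows and different columns are independent. Hence
\[
\mu=O_P(1),\qquad\sum_{i,j}(a_{ij}^2-\hat a_{ij}^2)=O_P(n),\qquad\frac{s^2}n\xrightarrow{P}m^2\|w\|^2,\qquad\sum_{i,j}|\hat a_{ij}|^3=O_P(n^2).
\]
Bolthausen~\cite{Bolt} bounds the Kolmogorov distance between the conditional law of $(\mathbf S^\pi-\mu)/s$ and the standard Gaussian law by $C\sum_{i,j}|\hat a_{ij}|^3/(ns^3)$. This tends to $0$ in probability. So the critical value divided by $\sqrt n$ tends to $m\|w\|z_\alpha$ in probability, under $\iR^{\otimes n}$ and, by contiguity, under $\iP^{\otimes n}$.

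By \eqref{eq:lan} and Le Cam's third lemma, $\mathbf S^{\mathrm{id}}/\sqrt n$ converges under $\iP^{\otimes n}$ to the Gaussian law with mean $\sqrt x\,\E_{\iR}[S\bphi_w]=\sqrt x\,m\langle w,g\rangle$ and variance $m^2\|w\|^2$. This proves the second assertion. The limit of $n^*/M^2$ follows from the two assertions, since the best power is nondecreasing in $n$. \qed

\end{document}
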